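# A Short Proof of the Equilibrium Characterisation in Competitive Admission

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hancart (2025) proves that two firms competing for applicants through binary tests have exactly one symmetric equilibrium. In it, they choose the highest accuracy and the lowest difficulty at which hiring those who pass makes no loss. I give a short, self-contained proof of this theorem. The proof rests on one comparison: divided by the equilibrium acceptance probability, the probability of being hired by a deviating firm decreases with productivity. Existence then takes one line, and the same comparison with the firms' roles exchanged leads to uniqueness.

## 1 Introduction

A firm that changes its entrance test also changes who takes it. In the model of Hancart (2025), two firms each announce a pass-fail test and an acceptance rule, and every candidate goes where acceptance is more likely. The main result of that paper, its Theorem 1, says that competition drives accuracy as high as possible and difficulty as low as is consistent with breaking even.

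The obstacle in proving this is the variety of deviations. A firm can move its accuracy, its difficulty and two acceptance probabilities at once, and each move alters its pool of applicants. The original proof handles these instruments in turn. It reduces acceptance rules to cutoff rules, treats accuracy through an auxiliary experiment with a continuum of signals, and builds a separate deviation for difficulty. It then verifies existence, decomposing the profit from a harder test over the types won, shared and lost. In all, it draws on six lemmas and two propositions.

I treat the instruments together, by comparing the acceptance probabilities that two procedures give to each type. The comparison is with what I call *frontier procedures*. These have maximal accuracy, accept everyone who passes, and accept some who fail only when no easier test exists. Lemma 2 shows that whatever is posted against a frontier procedure, the candidates it hires are those the frontier procedure would hire on its own, reweighted towards low types. So nothing earns a profit against the frontier procedure that breaks even, which gives existence.

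Conversely, a frontier procedure that is profitable on its own stays profitable against any rival from which it can draw the candidate of productivity zero. An equilibrium must therefore treat that candidate at least as well as the break-even frontier procedure does. No other procedure does so and breaks even, which gives uniqueness.

### Relation to the literature

The model and the theorem are due to Hancart (2025), whose proof is the only one I know. The accuracy order comes from Lehmann (1988) and the difficulty order from Hancart (2024).

I retain several ideas from Hancart (2025): the undercutting argument for zero profits, the use of type zero as a benchmark, and the use of ratios of passing or failing probabilities to sign selection. Lemma 6 there also bounds a decreasing difference of acceptance probabilities by its value at zero. The proof of Proposition 3 there, a comparative statics result, compares the candidates rejected by two break-even procedures, as my last step does.

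What I add is Lemma 2, which covers every test and every acceptance rule, and its use for both halves of the theorem. It removes the need for the cutoff reduction and the profit decomposition. It also avoids the continuous-signal form of accuracy, which the original proof reaches through a result of Adda and Ottaviani (2024). I use neither the characterisation of difficulty by posteriors nor the fact that harder tests are passed less often.

Lemma 1 is a standard single-crossing inequality, of the kind used by Karlin and Rubin (1956) and Persico (2000), and I include its proof. Upsetting a zero-profit offer by attracting its better customers is the cream-skimming logic of Rothschild and Stiglitz (1976).

## 2 Model

A unit mass of candidates have privately known productivities $\theta$, drawn from a distribution $F$ with a density. The support of $F$ has finite endpoints $\underline\theta$ and $\overline\theta$. The endpoints carry no mass, so all functions of $\theta$ are considered on $(\underline\theta,\overline\theta)$. "Increasing" and "decreasing" are meant weakly.

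Each pair of an accuracy level $\sigma\in\Sigma$ and a difficulty level $d\in D$ determines a test. In that test, type $\theta$ obtains the signal $h$ with probability $\pi_{\sigma,d}(\theta)$ and the signal $l$ otherwise. A *procedure* is a triple $(\sigma,d,\alpha)$, where $\alpha(h),\alpha(l)\in[0,1]$ are the acceptance probabilities after each signal. Its *acceptance function* is
$$p=\alpha(h)\,\pi_{\sigma,d}+\alpha(l)\,(1-\pi_{\sigma,d}).$$

Two firms choose procedures simultaneously. Each candidate then applies to the firm more likely to accept him, tossing a fair coin if indifferent. If the acceptance functions are $p$ and $q$, the probability of applying to the firm with $p$ is
$$\phi=\mathbf 1\{p>q\}+\tfrac12\mathbf 1\{p=q\}.$$

A firm earns the total productivity of its hires. Writing
$$M(g)=\int\theta\,g(\theta)\,dF,$$
the two payoffs are
$$v(p,q)=M(\phi p),\qquad v(q,p)=M\big((1-\phi)q\big).$$

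A procedure with acceptance function $q$ is a *symmetric equilibrium* if $v(p,q)\le v(q,q)=\frac12M(q)$ for every feasible $p$. This is symmetric subgame-perfect equilibrium with pure strategies for the firms and uniform tie-breaking.

### 2.1 Feasible tests

**Assumption 1.** Every $\pi_{\sigma,d}$ is increasing, with values in $(0,1)$.

**Definition 1.** Let $\pi,\pi'$ be tests such that $\pi/\pi'$ is increasing. Then $\pi$ is *more accurate* than $\pi'$ if $(1-\pi)/(1-\pi')$ is decreasing, and *more difficult* than $\pi'$ if $(1-\pi)/(1-\pi')$ is increasing.

The levels represent these orders. That is, $\pi_{\sigma,d}$ is more accurate than $\pi_{\sigma',d}$ exactly when $\sigma\ge\sigma'$, and more difficult than $\pi_{\sigma,d'}$ exactly when $d\ge d'$.

**Assumption 2.**

1. Both $\Sigma$ and $D$ are closed intervals.
2. For each $\theta$, the map $(\sigma,d)\mapsto\pi_{\sigma,d}(\theta)$ is continuous.
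3. No two distinct feasible tests are comparable in both orders.

### 2.2 Discussion

**The two orders.** Definition 1 is a rearrangement of the definition in Hancart (2025). The accuracy condition there lists two more inequalities, which compare a likelihood ratio for $h$ with one for $l$. They hold automatically under Assumption 1, since the first ratio is at least one and the second at most one.

**Extreme levels.** As in the original statement, the maximum and the minimum appearing in Theorem 1 are taken to exist. This is automatic when $\Sigma$ and $D$ are bounded, and I make no other use of boundedness.

**The type interval.** The support of $F$ may have gaps, but I take its endpoints to be those of the type interval. This convention is implicit in Hancart (2025). Existence does not use it, but uniqueness is false without it, because tests could differ only on types that never occur.

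For example, let the type interval be $[-2,2]$, let $F$ be uniform on $[-2,1]$, and let $D$ be a point. For $\sigma\in[0.8,0.9]$, let the passing probability be $0.1$ below zero, $0.7$ on $[0,1]$ and $\sigma$ above one. All the other hypotheses hold, yet payoffs do not depend on $\sigma$.

## 3 Analysis

From now on I impose the hypotheses of the theorem:
$$\mathbb E[\theta]<0,\qquad M(\pi_{\sigma_0,d_0})>0\ \text{ for some }(\sigma_0,d_0)\in\Sigma\times D. \tag{H}$$
They imply $\underline\theta<0<\overline\theta$. Let $\sigma^*=\max\Sigma$, and write $\pi_d$ for $\pi_{\sigma^*,d}$.

The first lemma bounds the value of a pool of candidates after a monotone reweighting.

**Lemma 1.** *Let $g>0$ and $w$ be functions with $g$ and $wg$ bounded and measurable. If $w$ is increasing, then*
$$M(wg)\ge w(0)M(g),$$
*with equality only if $w$ is constant. If $w$ is decreasing, the inequality is reversed.*

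The second lemma shows that competition with a frontier procedure produces such a reweighting.

**Definition 2.** A *frontier procedure* has accuracy $\sigma^*$, some difficulty $e\in D$, and acceptance probabilities $1$ after $h$ and $a\in[0,1)$ after $l$, where $a>0$ is allowed only if $e=\min D$. Its acceptance function is $q=a+(1-a)\pi_e$.

**Lemma 2.** *Let $q$ be the acceptance function of a frontier procedure and $p$ that of any procedure. Then both $\phi$ and $\phi p/q$ are decreasing.*

These two lemmas yield the characterisation. Appendix A gives the arguments in full.

**Theorem 1** (Hancart, 2025). *Under (H), the game has exactly one symmetric equilibrium. Its accuracy and difficulty levels are*
$$\sigma^*=\max\Sigma,\qquad d^*=\min\{d\in D: M(\pi_{d})\ge0\},$$
*and its acceptance rule is*
$$\alpha(h)=1,\qquad \alpha(l)=a^*:=\frac{M(\pi_{d^*})}{M(\pi_{d^*})-\mathbb E[\theta]}\in[0,1).$$

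To see why Lemma 2 holds, consider a rival to a frontier procedure. If the rival's test is easier, its relative probability of *accepting* a candidate falls with the type. If its test is at least as hard, its relative probability of *rejecting* a candidate rises with the type. A loss of accuracy reinforces both comparisons, and so does any noise added by the acceptance rule. This is why neither instrument needs an argument of its own.

## 4 Conclusion

Maximal accuracy and minimal difficulty have a common source: every feasible procedure suffers adverse selection against a frontier procedure. Applied to the deviating firm, this fact shows that the break-even frontier procedure is an equilibrium. Applied to the firm that stays put, it rules out the other procedures that break even.

## A Proofs

### A.1 Preliminary results

Let $(\sigma,d,\alpha)$ be any procedure, with test $\pi=\pi_{\sigma,d}$ and acceptance function $p$. For $e\in D$ with $e\ge d$,
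$$\frac{p}{\pi_e}=\Big[\alpha(h)+\alpha(l)\frac{1-\pi}{\pi}\Big]\cdot\frac{\pi}{\pi_d}\cdot\frac{\pi_d}{\pi_e}\quad\text{is decreasing.}\tag{1}$$
For $e\in D$ with $e\le d$,
$$\frac{1-p}{1-\pi_e}=\Big[1-\alpha(l)+\big(1-\alpha(h)\big)\frac{\pi}{1-\pi}\Big]\cdot\frac{1-\pi}{1-\pi_d}\cdot\frac{1-\pi_d}{1-\pi_e}\quad\text{is increasing.}\tag{2}$$
Indeed, in each line the three factors are nonnegative and monotone in the stated direction: the first by Assumption 1, the second by the accuracy order, and the third by the difficulty order.

Assumption 2(3) enters only through the following observation.

**Observation 1.** *If the levels of two feasible tests $\pi,\pi'$ differ in exactly one coordinate, then neither $\pi/\pi'$ nor $(1-\pi)/(1-\pi')$ is constant.*

*Proof.* The tests are strictly ranked in one order, so they are distinct and both ratios are monotone. A constant ratio is both increasing and decreasing, so it would make the tests comparable in both orders. ∎

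### A.2 Proof of Lemma 1

Let $w$ be increasing. Then
$$M(wg)-w(0)M(g)=\int\theta\,\big(w(\theta)-w(0)\big)\,g(\theta)\,dF,$$
and the integrand is nonnegative. If $w(\theta_1)\ne w(0)$ for some $\theta_1$, the integrand is positive from $\theta_1$ to the endpoint of the support on the same side of zero. That interval has positive mass, so the inequality is strict. For decreasing $w$, apply this to $-w$. ∎

### A.3 Proof of Lemma 2

Write $q=a+(1-a)\pi_e$, and let $d$ be the difficulty level behind $p$.

Suppose $d<e$. Then $a=0$, so $p/q$ is decreasing by (1). Since $\phi$ equals $1$, $\frac12$ or $0$ according as $p/q$ is above, at or below one, $\phi$ is decreasing. So is the product $\phi p/q$.

Suppose $d\ge e$. Since $1-q=(1-a)(1-\pi_e)$, the ratio $\rho=(1-p)/(1-q)$ is increasing by (2). Now $\phi$ equals $1$, $\frac12$ or $0$ according as $\rho$ is below, at or above one, so $\phi$ is decreasing. Moreover, $p-q=(1-\rho)(1-q)$, and $\phi$ vanishes where $\rho>1$. Hence
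$$\frac{\phi p}{q}=\phi\cdot\Big[1+\max\{1-\rho,0\}\cdot\frac{1-q}{q}\Big].$$
The functions $\phi$, $\max\{1-\rho,0\}$ and $(1-q)/q$ are nonnegative and decreasing, so $\phi p/q$ is decreasing. ∎

### A.4 Proof of Theorem 1

Lemma 1 with $g=\pi_{\sigma_0,d_0}$ and $w=\pi_{d_0}/g$ gives $M(\pi_{d_0})>0$. The map $d\mapsto M(\pi_d)$ is continuous by dominated convergence. Thus the set defining $d^*$ is nonempty and closed, and $M(\pi_{d^*})>0$ is possible only if $d^*=\min D$. The procedure in the theorem is therefore a frontier procedure. By the choice of $a^*$, its acceptance function $q^*=a^*+(1-a^*)\pi_{d^*}$ satisfies $M(q^*)=0$.

**Existence.** For any deviation $p$ against $q^*$, the weight $w=\phi p/q^*$ is decreasing by Lemma 2. By Lemma 1,
$$v(p,q^*)=M(wq^*)\le w(0)M(q^*)=0=v(q^*,q^*).$$

**Uniqueness.** Let $(\sigma,d,\alpha)$ be a symmetric equilibrium with acceptance function $p$.

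*Step 1: $M(p)=0$.* A firm can reject everyone, so $M(p)\ge0$. As $\mathbb E[\theta]<0$, the rule $\alpha$ is not identically one, and hence $p<1$ everywhere. For $\varepsilon\in(0,1)$, the same test with the rule $\alpha+\varepsilon(1-\alpha)$ attracts every type and earns $M(p)+\varepsilon M(1-p)$. Letting $\varepsilon\to0$ gives $M(p)\le\frac12M(p)$, so $M(p)=0$.

*Step 2: $p(0)\ge q^*(0)$.* Consider a deviation to a frontier procedure whose acceptance function $q$ has $M(q)>0$. By Lemma 2, $1-\phi$ is increasing, so Step 1 and Lemma 1 give
$$0\ge v(q,p)=M\big((1-\phi)q\big)\ge\big(1-\phi(0)\big)M(q).$$
Thus $\phi(0)=1$, that is, $p(0)>q(0)$. It remains to choose such $q$ with $q(0)\to q^*(0)$.

- If $a^*>0$, take $q=a+(1-a)\pi_{d^*}$ with $a\uparrow a^*$. Then $M(q)=(a^*-a)\big(M(\pi_{d^*})-\mathbb E[\theta]\big)>0$.
- If $a^*=0$, then $M(\pi_{d^*})=0$, so $d^*<d_0$. Take $q=\pi_e$ with $e\downarrow d^*$. The ratio $\pi_e/\pi_{d^*}$ is increasing and, by Observation 1, not constant. Lemma 1 then gives $M(q)>0$.

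*Step 3: the procedure is the one stated.* By Step 2, $p(0)>0$. If $d<d^*$, then (1) with $e=d$ and Lemma 1 give
$$M(p)\le \frac{p(0)}{\pi_d(0)}\,M(\pi_d)<0,$$
contrary to Step 1. So $d\ge d^*$, and $\rho=(1-p)/(1-q^*)$ is increasing by (2). Step 2 gives $\rho(0)\le1$. Using $M(p)=M(q^*)=0$, Lemma 1 and $\mathbb E[\theta]<0$,
$$\mathbb E[\theta]=M(1-p)\ \ge\ \rho(0)\,M(1-q^*)=\rho(0)\,\mathbb E[\theta]\ \ge\ \mathbb E[\theta].$$
Equality therefore holds in Lemma 1, and $\rho$ is constant.

The three factors in (2), with $e=d^*$, are increasing, and they are positive because $p<1$. Their product is constant, so each of them is constant. By Observation 1, the second factor gives $\sigma=\sigma^*$ and the third gives $d=d^*$. The test $\pi_{d^*}$ is not constant, because $M(\pi_{d^*})\ge0>\mathbb E[\theta]$, so the first factor gives $\alpha(h)=1$. Finally, $M(p)=0$ gives $\alpha(l)=a^*$. ∎
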